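\documentclass[11pt]{article}
\usepackage[sort&compress,numbers,comma,square]{natbib}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Fb}{\overline F}
\newcommand{\RV}{\mathcal R}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pr}[1]{\mathbb P\{#1\}}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\newcommand{\dd}{\mathrm d}

\begin{document}
\begin{center}
  \textbf{\MakeUppercase{A short proof of the integral criteria for
  Strong Renewal Theorems with infinite mean}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
  Let $F$ be a law on $\R$ attracted to a stable law of exponent
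  $\alpha\in(0,1)$.  We give a short proof of Chi's integral criterion
  for the Strong Renewal Theorem (SRT) when $\alpha\le1/2$, and of the
  unconditional SRT when $\alpha>1/2$.  Both come from one pointwise
  bound on the convolution powers of $F$.  The bound is obtained by
  removing a single large step if there is one, and by a size-biasing
  recursion if there is none.  Apart from basic facts on regular
  variation, only the classical Local Limit Theorems are used.

  \paragraph{\it Keywords and phrases.} Renewal, regular variation,
  local large deviations, size bias.

  \paragraph{\it Mathematics Subject Classification.} 60K05, 60F10.
\end{abstract}

\section{Introduction}\label{s:intro}

Let $X,X_1,X_2,\ldots$ be i.i.d.\ real random variables with law $F$.
Write $S_n=X_1+\cdots+X_n$, $S_0=0$, and let $F^{*n}$ be the law of
$S_n$.  We study the local behavior at $+\infty$ of the renewal measure
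\[
  U=\sum_{n=0}^\infty F^{*n}.
\]
Let $\RV_\rho$ be the set of positive functions on $(0,\infty)$ that
vary regularly at $\infty$ with exponent $\rho$, and put
$\Fb(x)=\pr{X>x}$.  Two assumptions are made on the tails.
\begin{enumerate}[itemsep=0ex]
\item There are $\alpha\in(0,1)$ and $A\in\RV_\alpha$ with
  \begin{equation}\label{e:tail}
    \Fb(x)\sim 1/A(x),\qquad x\to\infty.
  \end{equation}
\item The left tail is balanced against the right one:
  \begin{equation}\label{e:ratio}
    \pr{X\le -x}/\Fb(x)\to r_F\in[0,\infty),\qquad x\to\infty.
  \end{equation}
\end{enumerate}
Put $A^-(x)=\inf\{t\ge1:A(t)>x\}$ and $a_n=A^-(n)$.  Then $S_n/a_n$
converges in law to a stable variable, whose density $\phi$ depends
only on $\alpha$ and $r_F$.  If $F$ is arithmetic, that is, carried by
$d\Z$ for some $d>0$, let $h$ be the largest such $d$.  Otherwise fix
any $h>0$.  With $I=(0,h]$, the Strong Renewal Theorem (SRT) is the
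assertion
\begin{equation}\label{e:SRT}
  \lim_{x\to\infty}x\Fb(x)\,U(x+I)
  =\alpha h\int_0^\infty y^{-\alpha}\phi(y)\,\dd y .
\end{equation}

For $\alpha>1/2$ the SRT goes back to \cite{GL,Wil,Eri}.  For
$\alpha\le1/2$ it can fail \cite{Wil}.  The terms of $U(x+I)$ with
$n>A(\delta x)$ are governed by the Local Limit Theorems (LLTs), so a
failure can only come from the terms with $n\le A(\delta x)$, the
``small-$n$ contribution''.  The classical way to control these terms
\cite{Wil,Don97,VT} is to assume that
\[
  \omega(x)=xF(x+I)/\Fb(x)
\]
is bounded on $(0,\infty)$.  Chi \cite{Chi15,Chi13} showed that
$\omega$ may be unbounded, provided its excess over some level $T$ has
a small enough integral.  With $c^\pm=\max(\pm c,0)$, the relevant
quantity is
\[
  K_\eta(x,T)=\int_{(1-\eta)x}^x[\omega(y)-T]^+\,\dd y .
\]
Our purpose is to give a short proof of the next two results, which are
Theorems 1.1 and 1.3 of \cite{Chi13}.  Throughout,
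\[
  u(x)=\int_1^x\{A(s)/s\}^2\,\dd s .
\]

\begin{theorem}\label{t:small}
  Assume \eqref{e:tail}--\eqref{e:ratio} with $\alpha\in(0,1/2]$.  Let
  $L\ge1$ be regularly varying, $T\ge0$, and $\eta\in(0,1]$.  Then
  \eqref{e:SRT} holds if the following conditions are met as
  $x\to\infty$.
  \begin{enumerate}[itemsep=0ex,label={\alph*)}]
  \item $L(x)=o(A(x))$ and
    $\displaystyle\frac{x}{A(x)}\sum_{n<L(x)}F^{*n}(x+I)\to0$.
  \item In case $\alpha<1/2$,
    \[
      K_\eta(x,T)=o\bigl(A(x)^2A^-(L(x))/L(x)^2\bigr).
    \]
  \item In case $\alpha=1/2$,
    \[
      K_\eta(x,T)=
      \begin{cases}
        O(A(x)^2/u(x))&\text{if }u(x)/u(A^-(L(x)))\to1,\\
        o(A(x)^2/u(x))&\text{otherwise.}
      \end{cases}
    \]
  \end{enumerate}
\end{theorem}

\begin{theorem}\label{t:large}
  Assume \eqref{e:tail}--\eqref{e:ratio} with $\alpha\in(1/2,1)$.  Then
  \eqref{e:SRT} holds.
\end{theorem}

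The proof in \cite{Chi13} sorts paths by the number and the sum of
their steps above a level $a_n^{1-\gamma}x^\gamma$, and then truncates
again at the level $a_n$.  It rests on a Fourier estimate for an
exponentially tilted walk, and it treats the positive and negative
steps separately.  Later, Caravenna and Doney \cite{CD} found necessary
and sufficient conditions for the SRT, and noted that for $X\ge0$ these
imply Chi's.  Their analysis is an induction on large jumps, which for
two-sided walks involves iterated integrals of order about $1/\alpha$.
It starts from the local large deviation (LLD) bound
\begin{equation}\label{e:LLD}
  \pr{S_n\in x+I,\ \max_{i\le n}X_i\le\gamma x}
  \le\frac{C_\gamma}{a_n}
  \Bigl(\frac{n}{A(x)}\Bigr)^{\lceil1/\gamma\rceil},\qquad x\ge1 .
\end{equation}
Bounds of this type have been proved by tilting and normal
approximation \cite{Don15}, and by combining Fuk--Nagaev inequalities
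with path decompositions \cite{CD,Ber}.  A short Fourier proof is known
for the bound with exponent 1 and no constraint on the steps \cite{MT}.
That bound yields Theorem \ref{t:large}, but not Theorem
\ref{t:small}.

As in \cite{Don15,CD}, we cut the steps once, at a fixed fraction of
$x$.  Two observations then finish the argument.  First, if no step
exceeds the cut, symmetry of the steps gives a one-line recursion in
$n$ and $x$, and \eqref{e:LLD} follows by iterating it.  This is a
local version of the size-bias argument that Arratia and Baxendale
\cite[Lemma 2.1]{AB} use for tail probabilities, and that they model
on a classical estimate of the Dickman function.  Second, if some step
exceeds the cut, it is enough to remove that one step.  About the sum
of the other steps we use only that its law has total mass 1 and gives
mass $O(1/a_n)$ to each interval of length $h$.  The first fact handles
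the part of $\omega$ below $T$, and the second handles the excess.
Neither observation is affected by negative steps or by the lattice
type of $F$.

Section \ref{s:tool} states the resulting bound, Section \ref{s:SRT}
derives both theorems from it, and Section \ref{s:proof} proves it.
Section \ref{s:prop}, which is not needed for the two theorems, shows
that the same lemmas also give the finer technical estimate of
\cite{Chi13}.

\section{Bounds for small-\emph{n} contribution}\label{s:tool}

We write $f\ll g$ if $f\le Cg$ for a constant $C$ depending only on
$F$, $A$ and $h$, and we show any further dependence by subscripts.
The notation $f\asymp g$ means $f\ll g\ll f$.

After passing to an asymptotically equivalent function
\cite[Th.~1.8.2]{BGT}, we may assume that $A$ is $C^1$ on $[1,\infty)$
with
\begin{equation}\label{e:smooth}
  A(1)=1,\qquad A'(s)\asymp A(s)/s\quad(s\ge1).
\end{equation}
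Then $A^-=A^{-1}\in\RV_{1/\alpha}$ on $[1,\infty)$, and we set $a_0=1$.
This change does not affect the hypotheses of Theorem \ref{t:small}.
Indeed, it multiplies $A^-$ by a factor that is bounded above and below
and tends to 1, and it multiplies $u$ by a factor with a finite
positive limit.  The case distinction in c) is preserved as well,
because there $u$ is slowly varying and the first case forces
$L(x)\to\infty$.

We use the following standard results.
\begin{itemize}[leftmargin=3ex]
\item \emph{Karamata's Theorem} \cite[Props.~1.5.8--1.5.10]{BGT}.  Let
  $f\in\RV_\rho$ be locally bounded on $[1,\infty)$.  Then
  $\int_1^xf\sim xf(x)/(\rho+1)$ if $\rho>-1$, and
  $\int_x^\infty f\sim xf(x)/|\rho+1|$ if $\rho<-1$.  If $\rho=-1$,
  then $\int_1^xf$ is slowly varying.
\item \emph{Potter's bounds} \cite[Th.~1.5.6]{BGT}.  For $f\in\RV_\rho$
  and $\theta>0$,
  \[
    f(t)/f(x)\ll_{f,\theta}
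    \max\{(t/x)^{\rho+\theta},(t/x)^{\rho-\theta}\}
  \]
  for all large $t$ and $x$, and for all $t,x\ge1$ if $f$ is
  continuous.
\item \emph{The LLTs} of Gnedenko and Stone (\cite[\S50]{GK},
  \cite{Sto}).  Under \eqref{e:tail}--\eqref{e:ratio}, $\phi$ is
  bounded and uniformly continuous, and
  \begin{equation}\label{e:LLT}
    \sup_{z\in\R}\bigl|a_nF^{*n}((z,z+d])-d\,\phi(z/a_n)\bigr|\to0 .
  \end{equation}
  Here $d>0$ is arbitrary if $F$ is non-lattice.  Otherwise $d$ is the
  largest number such that a translate of $d\Z$ carries $F$.
\end{itemize}
In either case \eqref{e:LLT} implies
\begin{equation}\label{e:Q}
  Q_n:=\sup_{z\in\R}F^{*n}(z+I)\ll1/a_n,\qquad n\ge0 .
\end{equation}

Both SRTs follow from the next bound.  Put
$k=\lfloor1/\alpha\rfloor+2$ and $\epsilon=1/(2k)$.  Given $T\ge0$ and
$\eta\in(0,1]$, let
\[
  K^*(x)=\sup_{t\ge\epsilon x}\,(x/t)^{1+\alpha/2}K_\eta(t,T).
\]

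\begin{theorem}\label{t:bound}
  Assume \eqref{e:tail}--\eqref{e:ratio}.  For all large $x$ and all
  $1\le n\le A(x)$,
  \[
    F^{*n}(x+I)\ll\frac{n}{xA(x)}
    \Bigl[1+T+\frac{K^*(x)}{\eta\,a_n}\Bigr].
  \]
\end{theorem}

\begin{remark}
  If $\omega$ is bounded, then $K^*\equiv0$ for large $T$.  The bound
  becomes $F^{*n}(x+I)\ll n\Fb(x)/x$, the LLD estimate behind
  \cite{Don97}.
\end{remark}

The technical estimate in \cite{Chi13} sees the excess of $\omega$ only
through windows of length about $a_n$.  To state a pointwise form of
it, fix $\eta\in(0,1)$, $r\in(0,1]$ and $1/2\le c_1<c_0\le1\le c_2$.
Let $\kappa=\lfloor1/\alpha\rfloor$, and put
\begin{gather*}
  N_n=\sum_{i\le n}\ind{X_i>0},\qquad x_n=x+\sum_{i\le n}X_i^-,\\
  \mathcal K_m(t)=\int_{(1-\eta)t}^t
  e^{-(t-y)/(ra_m)}[\omega(y)-T]^+\,\dd y .
\end{gather*}

\begin{prop}\label{p:fine}
  Assume only \eqref{e:tail}.  For all large $x$, $1\le n\le A(x)$ and
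  $T\ge0$,
  \begin{align*}
    \sup_{c_0x\le z\le c_2x}F^{*n}(z+I)
    &\ll\frac{n^{\kappa+1}}{a_nA(x)^{\kappa+1}}+\frac{Tn}{xA(x)}\\
    &\quad+\E\Bigl[\frac{N_n}{a_{N_n}}\frac{\Fb(x_n)}{x_n}
    \sup_{c_1x_n/\kappa\le t\le c_2x_n+2h}\mathcal K_{N_n}(t)\Bigr],
  \end{align*}
  where the constant may also depend on $\eta,r,c_0,c_1,c_2$.
\end{prop}

\begin{remark}
  Multiply by $x/A(x)$ and sum over $L(x)\le n<A(\delta x)$.  As
  $x\to\infty$, the first two terms on the right contribute
  $O(\delta^{(\kappa+2)\alpha-1})=o(\delta^\alpha)$ and
  $O(\delta^{2\alpha})T$.  This is Theorem 2.1 of \cite{Chi13}, whose
  inequality is to be read, as in its proof there, up to a constant
  factor.
\end{remark}

\section{Proofs of SRTs}\label{s:SRT}

We begin with the usual reduction to small $n$, which goes back to
\cite{GL}; see also \cite{Chi15,CD}.  We include a proof, in which the
familiar device of a lazy walk disposes of the periodic cases.

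\begin{lemma}\label{l:reduce}
  Under \eqref{e:tail}--\eqref{e:ratio}, the SRT holds if
  \begin{equation}\label{e:neg}
    \lim_{\delta\to0}\limsup_{x\to\infty}
    \frac{x}{A(x)}\sum_{n\le A(\delta x)}F^{*n}(x+I)=0 .
  \end{equation}
\end{lemma}

\begin{proof}
  Let $G=(F^{*0}+F)/2$.  It satisfies \eqref{e:tail}--\eqref{e:ratio}
  with $2A$ in place of $A$ and the same $r_F$, hence the same $\phi$.
  From $G^{*n}=\sum_m\binom nm2^{-n}F^{*m}$ and
  $\sum_n\binom nm2^{-n}=2$ we get
  \[
    \sum_nG^{*n}=2U,\qquad\sum_{n\le N}G^{*n}\le2\sum_{m\le N}F^{*m}.
  \]
  So \eqref{e:SRT} is the same statement for $F$ and for $G$.  Since
  $2A(\delta x)\le A(3^{1/\alpha}\delta x)$ for large $x$,
  \eqref{e:neg} passes from $F$ to $G$.  As $G$ has an atom at 0, it is
  non-lattice if $F$ is non-arithmetic, and it has lattice span $h$
  otherwise.  Replacing $F$ by $G$, we may thus assume that
  \eqref{e:LLT} holds with $d=h$.

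  Fix $\delta>0$ and write $n(v)=\lceil vA(x)\rceil$.  Then
  \[
    \frac{x}{A(x)}\sum_{n>A(\delta x)}F^{*n}(x+I)
    =\int_{\lfloor A(\delta x)\rfloor/A(x)}^\infty
    xF^{*n(v)}(x+I)\,\dd v .
  \]
  As $x\to\infty$, the lower limit tends to $\delta^\alpha$ and
  $x/a_{n(v)}\to v^{-1/\alpha}$.  By \eqref{e:LLT}, the integrand tends
  to $hv^{-1/\alpha}\phi(v^{-1/\alpha})$.  By \eqref{e:Q} and Potter's
  bounds it is $\ll_\delta v^{-\beta}$, where $\beta=(1+1/\alpha)/2>1$.
  Dominated convergence and the substitution $y=v^{-1/\alpha}$ give the
  limit $\alpha h\int_0^{1/\delta}y^{-\alpha}\phi(y)\,\dd y$.  Now let
  $\delta\to0$ and use \eqref{e:neg}.
\end{proof}

Next we sum the bound of Theorem \ref{t:bound}.

\begin{lemma}\label{l:sum}
  Let $1\le L(x)=o(A(x))$, $\ell(x)=A^{-1}(L(x))$ and
  $\delta\in(0,1/2]$.  For $x$ large, depending on $\delta$ and $L$,
  \[
    \frac{x}{A(x)}\sum_{L(x)\le n\le A(\delta x)}F^{*n}(x+I)
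    \ll(1+T)\delta^{2\alpha}
    +\frac{K^*(x)}{\eta A(x)^2}\,[u(2\delta x)-u(\ell(x))].
  \]
\end{lemma}

\begin{proof}
  We have
  $\sum_{n\le A(\delta x)}n\le A(\delta x)^2\sim\delta^{2\alpha}A(x)^2$.
  By \eqref{e:smooth}, for $n\ge1$,
  \[
    \frac n{a_n}\asymp\int_n^{n+1}\frac{t\,\dd t}{A^{-1}(t)}
    =\int_{a_n}^{a_{n+1}}\frac{A(s)A'(s)}{s}\,\dd s
    \asymp u(a_{n+1})-u(a_n).
  \]
  These differences telescope, and in the range of summation
  $\ell(x)\le a_n<a_{n+1}\le2\delta x$.  Apply Theorem \ref{t:bound}.
\end{proof}

Finally, Potter's bounds with $\theta=\alpha/2$ show that for
$\Psi\in\RV_\rho$ with $\rho\le1$,
\begin{equation}\label{e:transfer}
  K_\eta(x,T)=O(\Psi(x))\ \Longrightarrow\ K^*(x)=O(\Psi(x)),
\end{equation}
and likewise with $o$ in place of $O$.  It remains to insert the
hypotheses, and here the calculations follow those in \cite{Chi13}.

\subsection{Proof of Theorem \ref{t:small}}

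By a), the terms with $n<L(x)$ play no role in \eqref{e:neg}.  By
Lemmas \ref{l:reduce} and \ref{l:sum}, it is therefore enough to show
\begin{equation}\label{e:goal}
  K^*(x)\,[u(x)-u(\ell(x))]=o(A(x)^2).
\end{equation}

Let $\alpha<1/2$.  Since $1\le L=o(A)$, the exponent $c$ of $L$ lies in
$[0,\alpha]$, and $\ell\in\RV_{c/\alpha}$.  (This remains true when
$c=0$ and $L\not\to\infty$, because $\ln A^{-1}(e^v)$ is Lipschitz in
$v\ge0$ by \eqref{e:smooth}.)  Thus $\Psi=A^2\ell/L^2$ is regularly
varying with exponent $2\alpha+c(1/\alpha-2)\le1$.  By b) and
\eqref{e:transfer}, $K^*=o(\Psi)$.  By Karamata's Theorem,
\[
  u(x)-u(\ell(x))\le\int_{\ell(x)}^\infty\{A(s)/s\}^2\,\dd s
  \ll\frac{L(x)^2}{\ell(x)}=\frac{A(x)^2}{\Psi(x)},
\]
and \eqref{e:goal} follows.

Let $\alpha=1/2$.  Then $u\in\RV_0$ and $\Psi=A^2/u\in\RV_1$.  The left
side of \eqref{e:goal}, divided by $A(x)^2$, equals
\[
  \frac{K^*(x)}{\Psi(x)}\Bigl[1-\frac{u(\ell(x))}{u(x)}\Bigr].
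\]
By c) and \eqref{e:transfer}, in either case one of the two factors is
bounded and the other tends to 0.\qed

\subsection{Proof of Theorem \ref{t:large}}

Take $L\equiv1$, $T=0$ and $\eta=1/2$.  Since
$\int_{x/2}^\infty F(y+I)\,\dd y\le h\Fb(x/2)$, we have
$K_{1/2}(x,0)\le hx\Fb(x/2)/\Fb(x)\ll x$.  So $K^*(x)\ll x$ by
\eqref{e:transfer}.  As $2\alpha-2>-1$, Karamata's Theorem gives
$u(2\delta x)\ll\delta^{2\alpha-1}A(x)^2/x$ for large $x$.  The bound
in Lemma \ref{l:sum} is then $\ll\delta^{2\alpha-1}$, and Lemma
\ref{l:reduce} applies.\qed

\section{Proofs of technical tools}\label{s:proof}

\subsection{Lemmas for Theorem \ref{t:bound}}

The two lemmas below hold for an arbitrary law $F$.  Put
$M_n=\max_{i\le n}X_i$, with $M_0=-\infty$, and
$\mu(s)=\E[X\ind{0<X\le s}]$.

\begin{lemma}\label{l:nobig}
  Let $s>0$, let $j\ge1$ be an integer, and let $x>(j-1)s$.  For
  $n\ge j$,
  \[
    \pr{S_n\in x+I,\ M_n\le s}
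    \le Q_{n-j}\prod_{i=0}^{j-1}\frac{n\mu(s)}{x-is}.
  \]
  For $n<j$ the probability is $0$.
\end{lemma}

\begin{proof}
  If $n<j$ and $M_n\le s$, then $S_n<x$.  For the main claim, put
  $p_n(x)=\sup_{z\ge x}\pr{S_n\in z+I,\ M_n\le s}$.  Let $n\ge1$ and
  $z\ge x>0$.  The event $E=\{S_n\in z+I,\ M_n\le s\}$ is symmetric in
  $X_1,\ldots,X_n$, and on it $x\le X_1^++\cdots+X_n^+$.  Hence
  \[
    x\,\mathbb P(E)\le n\,\E[X_n^+\mathbf 1_E]
    =n\int_{(0,s]}y\,\pr{S_{n-1}\in z-y+I,\ M_{n-1}\le s}\,F(\dd y),
  \]
  and so
  \[
    p_n(x)\le\frac{n\mu(s)}{x}\,p_{n-1}(x-s).
  \]
  Use this $j$ times, and finish with $p_{n-j}\le Q_{n-j}$.
\end{proof}

Under \eqref{e:tail}, since $\alpha<1$, Karamata's Theorem gives
\begin{equation}\label{e:mu}
  \mu(s)\le\int_0^s\Fb(y)\,\dd y\ll s/A(s),\qquad s\ge1 .
\end{equation}
In view of \eqref{e:Q}, the choice $s=\gamma x$ and
$j=\lceil1/\gamma\rceil$ in the lemma proves \eqref{e:LLD}.

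\begin{lemma}\label{l:big}
  Let $n\ge1$, $x,s\in\R$, and $q(y)=\pr{|S_{n-1}+y-x|<h}$.  Then
  \[
    \pr{S_n\in x+I,\ M_n>s}
    \le\frac nh\int_{s-h}^\infty F(y+I)\,q(y)\,\dd y .
  \]
  Moreover, $\int_\R q=2h$ and $q\le2Q_{n-1}$.
\end{lemma}

\begin{proof}
  By symmetry and the identity $\int\ind{X_n\in y+I}\,\dd y=h$, the
  probability is at most
  \[
    n\,\pr{S_n\in x+I,\ X_n>s}
    =\frac nh\int\pr{S_n\in x+I,\ X_n>s,\ X_n\in y+I}\,\dd y .
  \]
  The last event is empty unless $y>s-h$.  It implies both
  $X_n\in y+I$ and $|S_{n-1}+y-x|<h$, and these two events are
  independent.  The properties of $q$ follow from Fubini's Theorem and
  the definition of $Q_{n-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{t:bound}}

Let $s=x/k$, with $x$ so large that $s-h\ge\epsilon x\ge1$.  Lemma
\ref{l:nobig} with $j=k$, together with \eqref{e:Q} and \eqref{e:mu},
gives
\[
  \pr{S_n\in x+I,\ M_n\le s}
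  \ll\frac{n}{A(x)^k}\cdot\frac{n^{k-1}}{a_n}
  \ll\frac{n}{A(x)^k}\cdot\frac{A(x)^{k-1}}{x}=\frac{n}{xA(x)} .
\]
The second inequality holds because $n\le A(x)$ and
$t^{k-1}/A^{-1}(t)$ is regularly varying with exponent
$k-1-1/\alpha>0$.

For $y\ge1$, the definition of $\omega$ gives
\[
  F(y+I)\ll\frac{T}{yA(y)}+\frac{[\omega(y)-T]^+}{yA(y)} .
\]
Insert this in Lemma \ref{l:big}.  Using $\int q=2h$ for the first
term and $q\ll1/a_n$ for the second, we obtain
\[
  \pr{S_n\in x+I,\ M_n>s}
  \ll\frac{Tn}{xA(x)}
  +\frac n{a_n}\int_{\epsilon x}^\infty
  \frac{[\omega(y)-T]^+}{yA(y)}\,\dd y .
\]
To bound the integral, note that
\[
  \frac{\eta}{yA(y)}\ll\int_y^{(1+\eta)y}\frac{\dd t}{t^2A(t)},
\]
and that $y\le t\le(1+\eta)y$ implies $(1-\eta)t\le y\le t$.  By
Fubini's and Karamata's Theorems,
\begin{align*}
  \eta\int_{\epsilon x}^\infty\frac{[\omega(y)-T]^+}{yA(y)}\,\dd y
  &\ll\int_{\epsilon x}^\infty\frac{K_\eta(t,T)}{t^2A(t)}\,\dd t\\
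  &\le\frac{K^*(x)}{x^{1+\alpha/2}}
  \int_{\epsilon x}^\infty\frac{t^{\alpha/2-1}}{A(t)}\,\dd t
  \ll\frac{K^*(x)}{xA(x)} .
\end{align*}
Adding the bounds for $M_n\le s$ and $M_n>s$ proves the theorem.\qed

\section{Proof of Proposition \ref{p:fine}}\label{s:prop}

Theorems \ref{t:small} and \ref{t:large} are now fully proved.  For the
finer estimate we need a replacement for the bound $q\ll1/a_n$.  It too
comes from Lemma \ref{l:nobig}.

\begin{lemma}\label{l:window}
  Assume \eqref{e:tail} and $X>0$.  For $m\ge0$ and measurable $g\ge0$
  on $\R$,
  \[
    \int g(v)F^{*m}(v+I)\,\dd v\ll\frac W{a_m},
    \qquad\text{where }W=\sup_t\int_{t-a_m}^tg .
  \]
\end{lemma}

\begin{proof}
  As $X>0$, \eqref{e:ratio} holds and \eqref{e:Q} is available.  Let $B$
  and $H$ be the restrictions of $F$ to $(a_m,\infty)$ and $(0,a_m]$,
  so that
  \[
    F^{*m}=\sum_{l=0}^m\binom ml B^{*l}*H^{*(m-l)} .
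  \]
  By \eqref{e:tail} and \eqref{e:mu}, some constant $C$ bounds both
  $m\Fb(a_m)$ and $m\mu(a_m)/a_m$ for all $m$.  By \eqref{e:Q} and
  Potter's bounds,
  \[
    Q_{m-i}\ll(1+i)^{2/\alpha}/a_m\ll2^i/a_m,\qquad 0\le i\le m .
  \]
  Lemma \ref{l:nobig} with $s=a_m$ therefore gives, for $j\ge1$ and
  $v\ge ja_m$,
  \[
    H^{*(m-l)}(v+I)\ll\frac{2^l}{a_m}\frac{(2C)^j}{j!} .
  \]
  For $v<a_m$ the left side is $\ll2^l/a_m$, and it vanishes if $v<-h$.
  Summing over intervals of length $a_m$, we get
  \[
    \int g(w+v)H^{*(m-l)}(v+I)\,\dd v\ll2^lW/a_m
  \]
  uniformly in $w$.  Integrate in $w$ against $\binom mlB^{*l}$, whose
  mass is at most $C^l/l!$, and sum over $l$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:fine}]
  Here constants may depend on $\eta,r,c_0,c_1,c_2$.  Let $F_+$ be the
  law of $X$ given $X>0$.  It has the same function $\omega$ on
  $(0,\infty)$ as $F$, and its tail and norming constants are
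  comparable to $\Fb$ and $a_n$.  Fix $z\in[c_0x,c_2x]$.  As in
  \cite{Chi13}, condition on which steps are positive and on the values
  of the others.  The conditional probability of $S_n\in z+I$ is
  $F_+^{*m}(w+I)$, where
  \[
    m=N_n,\qquad w=z+\sum_{i\le n}X_i^-\in[c_0x_n,c_2x_n].
  \]
  It vanishes if $m=0$, so let $m\ge1$.  Fix $c\in(c_1/c_0,1)$ and put
  $s=cw/\kappa$.  We apply the lemmas to $F_+$, with $m$ steps and
  target $w$.

  By Lemma \ref{l:nobig} with $j=\kappa+1$, the paths with no step
  above $s$ contribute
  \[
    \ll\frac{m^{\kappa+1}}{a_mA(w)^{\kappa+1}}
    \ll\frac{n^{\kappa+1}}{a_nA(x)^{\kappa+1}},
  \]
  since $\kappa+1>1/\alpha$, $m\le n$ and $w\ge x/2$.

  For the other paths we use Lemma \ref{l:big}.  As the steps are
  positive, $q(y)=0$ for $y>w+h$.  So only $y\in\Delta:=[s-h,w+h]$
  matters, and for large $x$ we have
  $\Delta\subset[c_1x_n/\kappa,\,c_2x_n+2h]$.  Put
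  $g=[\omega-T]^+\mathbf 1_\Delta$.  For $y\in\Delta$,
  \begin{align*}
    F_+(y+I)&\ll(T+g(y))\,\Fb(x_n)/x_n,\\
    q(y)&\le F_+^{*(m-1)}(w-y-h+I)+F_+^{*(m-1)}(w-y+I).
  \end{align*}
  By $\int q=2h$ and Lemma \ref{l:window}, these paths contribute
  \[
    \ll\frac{m\Fb(x_n)}{x_n}
    \Bigl[T+\frac1{a_m}\sup_t\int_{t-a_m}^tg\Bigr].
  \]
  Since $a_m\le x\ll\min\Delta$, there is a constant $\theta\in(0,1]$
  with $\theta a_m\le\eta t$ for all $t\in\Delta$.  For such $t$ we have
  $\int_{t-\theta a_m}^tg\le e^{1/r}\mathcal K_m(t)$.  The part of
  $\Delta$ in any interval of length $a_m$ is covered by
  $\lceil1/\theta\rceil$ intervals $[t-\theta a_m,t]$ with
  $t\in\Delta$.  Hence the last supremum is
  $\ll\sup_{t\in\Delta}\mathcal K_m(t)$.  Finally,
  $m\Fb(x_n)/x_n\ll n/(xA(x))$.  Taking expectations completes the
  proof.
\end{proof}

\begin{small}
\begin{thebibliography}{99}

\bibitem{AB} R.~Arratia and P.~Baxendale.  Bounded size bias coupling:
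  a Gamma function bound, and universal Dickman-function behavior.
  \emph{Probab. Theory Related Fields} 162 (2015), 411--429.

\bibitem{Ber} Q.~Berger.  Notes on random walks in the Cauchy domain of
  attraction.  \emph{Probab. Theory Related Fields} 175 (2019), 1--44.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels.
  \emph{Regular Variation}.  Cambridge University Press, 1989.

\bibitem{CD} F.~Caravenna and R.~Doney.  Local large deviations and the
  strong renewal theorem.  \emph{Electron. J. Probab.} 24 (2019);
  arXiv:1612.07635.

\bibitem{Chi13} Z.~Chi.  Integral criteria for Strong Renewal Theorems
  with infinite mean.  arXiv:1312.6089, 2013.

\bibitem{Chi15} Z.~Chi.  Strong renewal theorems with infinite mean
  beyond local large deviations.  \emph{Ann. Appl. Probab.} 25 (2015),
  1513--1539.

\bibitem{Don97} R.~A. Doney.  One-sided local large deviation and
  renewal theorems in the case of infinite mean.  \emph{Probab. Theory
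  Related Fields} 107 (1997), 451--465.

\bibitem{Don15} R.~A. Doney.  The strong renewal theorem with infinite
  mean via local large deviations.  arXiv:1507.06790, 2015.

\bibitem{Eri} K.~B. Erickson.  Strong renewal theorems with infinite
  mean.  \emph{Trans. Amer. Math. Soc.} 151 (1970), 263--291.

\bibitem{GL} A.~Garsia and J.~Lamperti.  A discrete renewal theorem
  with infinite mean.  \emph{Comment. Math. Helv.} 37 (1963), 221--234.

\bibitem{GK} B.~V. Gnedenko and A.~N. Kolmogorov.  \emph{Limit
  Distributions for Sums of Independent Random Variables}.
  Addison-Wesley, 1954.

\bibitem{MT} I.~Melbourne and D.~Terhesiu.  Analytic proof of
  multivariate stable local large deviations and application to
  deterministic dynamical systems.  arXiv:2009.02514, 2020.

\bibitem{Sto} C.~Stone.  A local limit theorem for nonlattice
  multi-dimensional distribution functions.  \emph{Ann. Math. Statist.}
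  36 (1965), 546--551.

\bibitem{VT} V.~A. Vatutin and V.~A. Topchii.  A key renewal theorem
  for heavy tail distributions with $\beta\in(0,0.5]$.  \emph{Theory
  Probab. Appl.} 58 (2014), 333--342.

\bibitem{Wil} J.~A. Williamson.  Random walks and Riesz kernels.
  \emph{Pacific J. Math.} 25 (1968), 393--415.

\end{thebibliography}
\end{small}
\end{document}
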